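\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zn}{{\mathbb{Z}^n}}
\newcommand{\calP}{\mathcal{P}(\Rn)}
\newcommand{\Plog}{\mathcal{P}^{\log}(\Rn)}
\newcommand{\Sn}{\mathcal{S}(\Rn)}
\newcommand{\SSn}{\mathcal{S}'(\Rn)}
\newcommand{\Wa}{\mathcal{W}^\alpha_{\alpha_1,\alpha_2}(\Rn)}
\newcommand{\Lp}{L_{p(\cdot)}}
\newcommand{\Lpd}{L_{p'(\cdot)}}
\newcommand{\Mup}{M_{p(\cdot)}^{u(\cdot)}}
\newcommand{\Muplq}{M_{p(\cdot)}^{u(\cdot)}(\ell_{q(\cdot)})}
\newcommand{\Espace}{\mathcal{E}^{\boldsymbol{w},u(\cdot)}_{p(\cdot),q(\cdot)}(\Rn)}
\newcommand{\eseq}{e^{\boldsymbol{w},u(\cdot)}_{p(\cdot),q(\cdot)}}
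\newcommand{\nseq}{n^{\boldsymbol{w},u(\cdot)}_{p(\cdot),\infty}}
\newcommand{\norm}[2]{\big\|#1\,\big|\,#2\big\|}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\num}{{\nu,m}}

\begin{document}

\title[A short proof of the atomic and molecular decompositions]{A short proof of the atomic and molecular decompositions of variable exponent Triebel-Lizorkin-Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the characterization by atoms and molecules, due to Caetano and Kempka, of the 2-microlocal Triebel-Lizorkin-Morrey spaces with variable exponents. From the theory of variable exponents it uses only duality, the scalar maximal theorem and the norm of the characteristic function of a ball. The necessary vector-valued convolution inequality is proved here by a pointwise reduction to a scalar one. The two alternative sets of hypotheses on the molecules in the original theorem are replaced by a single weaker set, which does not involve the Morrey exponent.
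\end{abstract}

\maketitle

\section{Introduction}

Caetano and Kempka introduced the spaces $\Espace$ in \cite{CK18}. The main result of their sequel \cite{CK19} consists of two assertions:
\begin{enumerate}
\item[(I)] every $f\in\Espace$ is a sum of atoms, with coefficients controlled in a sequence space $\eseq$ \cite[Theorem 5.5]{CK19};
\item[(II)] every sum of suitable molecules with coefficients in $\eseq$ converges in $\SSn$ and is controlled in $\Espace$ \cite[Theorem 5.21]{CK19}.
\end{enumerate}
We prove them again as Theorems \ref{thm:analysis} and \ref{thm:synthesis}.

The model for such results is the work of Frazier and Jawerth \cite{FJ85,FJ90}, whose general scheme we also follow. For variable exponents and $u=p$ see \cite{DHR,Kem10,AC16}, and for the Besov-Morrey scale see \cite{AC18}. We know of no proof of (I) and (II) in full generality other than that of \cite{CK19}. As explained in \cite{CK18}, the approaches of \cite{Ho12,YZY15} reach these spaces only when $\sup(1/p-1/u)<1/\sup p$, and the general framework of \cite{LYYSU} keeps $q$ constant.

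In \cite{CK19} both assertions rest on the convolution inequality of \cite{CK18}, which in turn rests on that of Diening, H\"ast\"o and Roudenko \cite{DHR}. Assertion (I) further uses the Peetre maximal function characterization from \cite{CK18} and a representation theorem from \cite{AC16}. Assertion (II) is split into two cases, and goes through four convergence theorems and a Sobolev embedding for sequence spaces. None of these results is assumed here. The following three arguments replace them.

First, we prove the convolution inequality directly (Theorem \ref{thm:conv}). After the sequences on its two sides are normalized at each point, $q(\cdot)$ drops out, and what remains is one scalar operator with an explicit kernel.

Second, in (I) we divide by the Fourier transform of a compactly supported kernel, as in \cite{FJ85}. The coefficients are then suprema of band-limited functions, and Nikol'skii's inequality bounds them by the very functions that define the quasi-norm of $f$. No characterization by maximal functions is needed.

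Third, one elementary estimate shows that a series of molecules converges absolutely against every test function (Theorem \ref{thm:convergence}). It takes the place of the four convergence theorems and of the Sobolev embedding.

The shorter proof also gives more. We obtain (II) for $[K,L,M]$-molecules whenever
\begin{equation}\label{eq:KLM}
K>\alpha_2,\qquad L>-\alpha_1+\sigma_{p^-,q^-},\qquad M>L+2n+\alpha+\sigma_{p^-,q^-}.
\end{equation}
Each of the two sets of hypotheses in \cite{CK19} implies \eqref{eq:KLM}; see Remark \ref{rem:compare}.

\section{Preliminaries}

\subsection{General notation}
Our notation is mostly that of \cite{CK19}. The Schwartz space $\Sn$ has the norms $\mathfrak p_N(\phi):=\sup_x(1+|x|)^N\sum_{|\beta|\le N}|D^\beta\phi(x)|$, and $\SSn$ carries the weak topology. The Fourier transform is the unitary one, so that $(\psi\hat f)^\vee=(2\pi)^{-n/2}\psi^\vee*f$. Constants implied by $\lesssim$ and $\approx$ depend only on the fixed data: the dimension, the exponents, the weights, the admissible pair and the numerical parameters. We put
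\[
\sigma_r:=\frac{n}{\min\{1,r\}}-n,\qquad \sigma_{r,s}:=\sigma_{\min\{r,s\}},\qquad
\eta_{\nu,R}(x):=2^{\nu n}(1+2^\nu|x|)^{-R}.
\]
Open balls are written $B_r(x)$. For $\nu\in\N_0$ and $m\in\Zn$, let $Q_\num$ be the closed axis-parallel cube with center $x_\num:=2^{-\nu}m$ and side $2^{-\nu}$. Its characteristic function is $\chi_\num$, and $dQ_\num$ is its concentric dilate by the factor $d$. Note that
\begin{equation}\label{eq:cube}
1+2^\nu|x-z|\approx1+2^\nu|y-z|\qquad\text{for }x,y\in Q_\num,\ z\in\Rn.
\end{equation}
The Hardy-Littlewood maximal operator is denoted by $\mathcal M$. Summing over dyadic annuli gives $\eta_{\nu,R}*|f|\lesssim\mathcal Mf$ for $R>n$, uniformly in $\nu$.

\subsection{Variable exponent Lebesgue spaces}
For measurable $p:\Rn\to(0,\infty]$, let $p^-$ and $p^+$ be its essential infimum and supremum. We write $p\in\calP$ if $p^->0$, and then set
\[
\norm{f}{\Lp}:=\inf\Big\{\lambda>0:\int_\Rn|f(x)/\lambda|^{p(x)}\,dx\le1\Big\},
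\]
where $s^\infty$ means $0$ for $s\le1$ and $\infty$ for $s>1$. We write $p\in\Plog$ if, in addition, there are constants $c_{\log}(1/p)$, $c$ and $p_\infty$ such that for all $x,y$
\[
\Big|\frac1{p(x)}-\frac1{p(y)}\Big|\le\frac{c_{\log}(1/p)}{\log(e+1/|x-y|)},\qquad
\Big|\frac1{p(x)}-\frac1{p_\infty}\Big|\le\frac{c}{\log(e+|x|)}.
\]
For $p\ge1$ the conjugate exponent $p'$ belongs to $\Plog$ whenever $p$ does. The following textbook facts are all that we quote about variable exponents.

\begin{lem}\label{lem:facts}
Let $p\in\Plog$.
\begin{itemize}
\item[(i)] If $p\ge1$, then $\norm{f}{\Lp}\approx\sup\big\{\int|fg|:\norm{g}{\Lpd}\le1\big\}$ for measurable $f$.
\item[(ii)] If $p^->1$, then $\mathcal M$ is bounded on $\Lp$.
\item[(iii)] Uniformly in $x$ and $r$, the quasi-norm $\norm{\chi_{B_r(x)}}{\Lp}$ is equivalent to $r^{n/p(x)}$ for $r\le1$ and to $r^{n/p_\infty}$ for $r\ge1$.
\end{itemize}
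\end{lem}

These are Corollary 3.2.14, Theorem 4.3.8 and Corollary 4.5.9 of \cite{DHHR}. The last is stated there for $p\ge1$ and extends by $\norm{|f|^t}{L_{p(\cdot)/t}}=\norm{f}{\Lp}^t$.

\section{Variable exponent Morrey spaces}

\begin{dfn}
For $p,q,u\in\calP$ with $p\le u$ and $q^+<\infty$, the spaces $\Mup$ and $\Muplq$ are given by the quasi-norms
\begin{align*}
\norm{f}{\Mup}&:=\sup_{z\in\Rn,\,r>0}r^{\frac n{u(z)}-\frac n{p(z)}}\norm{f\chi_{B_r(z)}}{\Lp},\\
\norm{(f_\nu)_\nu}{\Muplq}&:=\Big\|\Big(\sum_{\nu=0}^\infty|f_\nu|^{q(\cdot)}\Big)^{1/q(\cdot)}\,\Big|\,\Mup\Big\|.
\end{align*}
\end{dfn}

Like that of $\Lp$, these quasi-norms are monotone and commute with increasing limits of non-negative functions. For $t>0$ they satisfy
\begin{equation}\label{eq:power}
\norm{(|f_\nu|^t)_\nu}{M^{u(\cdot)/t}_{p(\cdot)/t}(\ell_{q(\cdot)/t})}=\norm{(f_\nu)_\nu}{\Muplq}^t,
\end{equation}
and likewise for single functions. We begin with a bound for averages.

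\begin{lem}\label{lem:averages}
Let $p\in\Plog$ and $u\in\calP$ with $1\le p\le u$, and let $\norm{F}{\Mup}\le1$. Put
\[
A_z(\rho):=\rho^{-n}\int_{B_\rho(z)}|F|,\qquad
\omega_z(r):=\frac{r^{n/p(z)-n/u(z)}}{\norm{\chi_{B_r(z)}}{\Lp}}.
\]
Then, uniformly in $z$, we have $A_z(1)\lesssim1$ and, for $0<r\le\rho$,
\[
A_z(\rho)\lesssim\begin{cases}(r/\rho)^{n/u(z)}\,\omega_z(r)&\text{if }\rho\le1,\\ \omega_z(r)&\text{if }\rho>1.\end{cases}
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:facts}(iii) gives $\norm{\chi_{B_\rho(z)}}{\Lp}\norm{\chi_{B_\rho(z)}}{\Lpd}\approx\rho^n$, so $A_z(\rho)\lesssim\omega_z(\rho)$ by Lemma \ref{lem:facts}(i). Moreover, $\omega_z(\rho)\approx\rho^{-n/u(z)}$ for $\rho\le1$ and $\omega_z(\rho)\approx\rho^\gamma$ for $\rho\ge1$, where $\gamma:=n/p(z)-n/u(z)-n/p_\infty$. This proves the claims for $\rho\le1$.

A ball of radius $\rho>1$ is covered by $c\rho^n$ unit balls, so we also have $A_z(\rho)\lesssim1$. Thus $A_z(\rho)\lesssim\min\{1,\rho^\gamma\}$. This minimum is at most $r^{-n/u(z)}$ if $r\le1$, and at most $r^\gamma$ if $1\le r\le\rho$, whatever the sign of $\gamma$.
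\end{proof}

\begin{thm}\label{thm:conv}
Assume that
\begin{equation}\label{eq:H}
p,q\in\Plog,\quad u\in\calP,\quad p\le u,\quad\sup u<\infty,\quad q^+<\infty.
\end{equation}
If $p^->1$, $q^->1$ and $R>n$, then
\[
\norm{(\eta_{\nu,R}*f_\nu)_\nu}{\Muplq}\lesssim\norm{(f_\nu)_\nu}{\Muplq}.
\]
\end{thm}

\begin{proof}
By monotone convergence we may assume that the $f_\nu$ are non-negative and bounded, and that only finitely many are non-zero. Write $R=n+3\varepsilon$ and $h_\nu:=\eta_{\nu,R}*f_\nu$. Let $F(x)$ and $H(x)$ be the $\ell_{q(x)}$-norms of $(f_\nu(x))_\nu$ and $(h_\nu(x))_\nu$. We assume $\norm{F}{\Mup}\le1$ and show that $\norm{H}{\Mup}\lesssim1$.

\smallskip
\underline{First step:} We eliminate $q$. Put $a_\nu:=(f_\nu/F)^q$ and $b_\nu:=(h_\nu/H)^q$, with $0/0:=0$. Then, at every point,
\[
\sum_\nu a_\nu\le1,\qquad\sum_\nu b_\nu\le1,\qquad f_\nu=a_\nu^{1/q}F,\qquad H=\sum_\nu b_\nu^{1-1/q}h_\nu,
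\]
and hence
\[
H(x)=\sum_\nu\int_\Rn b_\nu(x)^{1-1/q(x)}\,a_\nu(y)^{1/q(y)}\,\eta_{\nu,R}(x-y)F(y)\,dy.
\]
Fix $\nu,x,y$ and let $\kappa:=|1/q(x)-1/q(y)|\le1$. We have $2^{\nu\kappa}\lesssim(1+2^\nu|x-y|)^2$. Indeed, if $|x-y|\le2^{-\nu/2}$, then $\nu\kappa\le2c_{\log}(1/q)/\log2$, and otherwise the right-hand side exceeds $2^\nu$. With $s:=\max\{a_\nu(y),b_\nu(x),2^{-\nu\varepsilon}\}\le1$ it follows that
\begin{equation}\label{eq:key}
b_\nu(x)^{1-1/q(x)}a_\nu(y)^{1/q(y)}\le s^{1-\kappa}\le s\,2^{\nu\varepsilon\kappa}\lesssim s\,(1+2^\nu|x-y|)^{2\varepsilon}.
\end{equation}
Therefore $H\lesssim TF$, where $T$ is the integral operator with kernel
\[
\mathcal K(x,y):=\sum_{\nu=0}^\infty\big(a_\nu(y)+b_\nu(x)+2^{-\nu\varepsilon}\big)\,\eta_{\nu,n+\varepsilon}(x-y).
\]

\smallskip
\underline{Second step:} We record two properties of $T$, with constants independent of $(a_\nu)_\nu$ and $(b_\nu)_\nu$. For $U,V\ge0$,
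\begin{align*}
\int V\,TU&=\sum_\nu\int\Big(a_\nu U\,(\eta_{\nu,n+\varepsilon}*V)+(b_\nu+2^{-\nu\varepsilon})V\,(\eta_{\nu,n+\varepsilon}*U)\Big)\\
&\lesssim\int(U\,\mathcal MV+V\,\mathcal MU)\lesssim\norm{U}{\Lp}\norm{V}{\Lpd}.
\end{align*}
Here we used Lemma \ref{lem:facts}(i), and Lemma \ref{lem:facts}(ii) for both $p$ and $p'$, which is allowed because $1<p^-\le p^+<\infty$. So $T$ is bounded on $\Lp$. Also, $\eta_{\nu,n+\varepsilon}(x)\le|x|^{-n}(1+|x|)^{-\varepsilon}$ for all $\nu\ge0$, whence
\begin{equation}\label{eq:size}
\mathcal K(x,y)\lesssim|x-y|^{-n}(1+|x-y|)^{-\varepsilon}.
\end{equation}

\smallskip
\underline{Third step:} Fix $B=B_r(z)$ and put $F_0:=F\chi_{B_{2r}(z)}$. For $x\in B$ we apply \eqref{eq:size} on the annuli $2^{i-1}r\le|y-z|<2^ir$, $i\ge2$, where $|x-y|\ge2^{i-2}r$. By Lemma \ref{lem:averages},
\begin{align*}
T(F-F_0)(x)&\lesssim\sum_{i\ge2}(1+2^ir)^{-\varepsilon}A_z(2^ir)\\
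&\lesssim\omega_z(r)\Big(\sum_{i\ge2}2^{-in/\sup u}+\sum_{i:\,2^ir>1}(2^ir)^{-\varepsilon}\Big)\lesssim\omega_z(r).
\end{align*}
Since $T$ is bounded on $\Lp$, we conclude that
\[
\norm{H\chi_B}{\Lp}\lesssim\norm{F_0}{\Lp}+\omega_z(r)\norm{\chi_B}{\Lp}\lesssim r^{\frac n{p(z)}-\frac n{u(z)}}.\qedhere
\]
\end{proof}

\begin{rem}
For $u=p$ this is \cite[Theorem 3.2]{DHR}. For general $u$ it was proved in \cite[Theorem 3.3]{CK18} under the condition $R>n+n\,c_\infty(1/p,1/u,1)$, where
\[
c_\infty(1/p,1/u,t):=\max\Big\{0,\ \sup_x\Big(\frac1{p(x)}-\frac1{u(x)}\Big)-\frac t{p_\infty}\Big\}.
\]
The covering by unit balls in Lemma \ref{lem:averages} is what removes the extra term. The splitting in the third step is the usual one for Morrey spaces and is also used in \cite{CK18}. The first two steps can be read as a pointwise form of the interpolation between $\ell_1$ and $\ell_\infty$ behind Stein's inequality for conditional expectations \cite{Ste70}. Paying for the variation of an exponent with some decay of $\eta_{\nu,R}$, as in \eqref{eq:key}, is a device from \cite{DHR}.
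\end{rem}

Both directions of the characterization will end with the following consequence.

\begin{cor}\label{cor:conv}
Assume \eqref{eq:H}, and let $0<t<\min\{1,p^-,q^-\}$, $R>n$ and $\delta>0$. If non-negative measurable functions $G_j$ and $g_\nu$ satisfy
\[
G_j^t\lesssim\sum_{\nu=0}^\infty2^{-\delta|j-\nu|}\,\eta_{\nu,R}*g_\nu^t\qquad\text{a.e., for all }j\in\N_0,
\]
then $\norm{(G_j)_j}{\Muplq}\lesssim\norm{(g_\nu)_\nu}{\Muplq}$.
\end{cor}

\begin{proof}
Convolution with the summable sequence $(2^{-\delta|j|})_j$ is bounded on $\ell_{q(x)/t}$, uniformly in $x$. Now apply Theorem \ref{thm:conv} with $p/t$, $q/t$, $u/t$, and use \eqref{eq:power}.
\end{proof}

\section{2-microlocal Triebel-Lizorkin-Morrey spaces}

\begin{dfn}
Functions $\varphi,\Phi\in\Sn$ determine an admissible pair if
\begin{alignat*}{2}
\supp\varphi&\subset\{\tfrac12\le|\xi|\le2\},&\qquad&|\varphi|>0\text{ on }\{\tfrac35\le|\xi|\le\tfrac53\},\\
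\supp\Phi&\subset\{|\xi|\le2\},&&|\Phi|>0\text{ on }\{|\xi|\le\tfrac53\}.
\end{alignat*}
We then put $\varphi_0:=\Phi$ and $\varphi_j:=\varphi(2^{-j}\cdot)$ for $j\ge1$.
\end{dfn}

\begin{dfn}
Let $\alpha\ge0$ and $\alpha_1\le\alpha_2$. A sequence $\boldsymbol w=(w_j)_{j\in\N_0}$ of positive measurable functions belongs to $\Wa$ if, for all $j,x,y$,
\begin{equation}\label{eq:w}
w_j(x)\lesssim w_j(y)(1+2^j|x-y|)^\alpha,\qquad2^{\alpha_1}w_j(x)\le w_{j+1}(x)\le2^{\alpha_2}w_j(x).
\end{equation}
\end{dfn}

From now on an admissible pair and $\boldsymbol w\in\Wa$ are fixed.

\begin{dfn}
Under \eqref{eq:H}, the space $\Espace$ consists of the $f\in\SSn$ with
\[
\norm{f}{\Espace}:=\norm{(w_j(\varphi_j\hat f)^\vee)_j}{\Muplq}<\infty.
\]
\end{dfn}

We do not assume that the space is independent of the pair. This will follow in Corollary \ref{cor:char}.

\section{Atomic and molecular characterizations}

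\begin{dfn}
To a complex sequence $\lambda=(\lambda_\num)_{\nu\in\N_0,m\in\Zn}$ we attach the step functions
\[
g_\nu:=\sum_{m\in\Zn}w_\nu(x_\num)|\lambda_\num|\chi_\num.
\]
The spaces $\eseq$ and $\nseq$ are given by the quasi-norms
\[
\norm{\lambda}{\eseq}:=\norm{(g_\nu)_\nu}{\Muplq},\qquad\norm{\lambda}{\nseq}:=\sup_\nu\norm{g_\nu}{\Mup}.
\]
\end{dfn}

The second quasi-norm is at most the first.

\begin{dfn}
Let $K,L\in\N_0$, $M>0$ and $d>1$. A function $\mu_\num\in C^K(\Rn)$ is a $[K,L,M]$-molecule for $Q_\num$ if
\[
|D^\beta\mu_\num(x)|\le2^{\nu|\beta|}(1+2^\nu|x-x_\num|)^{-M}\qquad\text{for }|\beta|\le K
\]
and, in case $\nu\ge1$, $\int x^\beta\mu_\num(x)\,dx=0$ for $|\beta|<L$. A function $a_\num\in C^K(\Rn)$ is a $[K,L,d]$-atom for $Q_\num$ if it satisfies the same moment condition, is supported in $dQ_\num$, and $|D^\beta a_\num|\le2^{\nu|\beta|}$ for $|\beta|\le K$.
\end{dfn}

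We first decompose a given distribution. The construction of the atoms is that of \cite{FJ85,FJ90}. Inequality \eqref{eq:nik} below is the classical estimate for convolutions of band-limited functions, cf.\ \cite[Section 1.5]{Tri83} and the ``$r$-trick'' of \cite{DHR}.

\begin{thm}\label{thm:analysis}
Assume \eqref{eq:H}, and let $K,L\in\N_0$ and $d>1$. Every $f\in\Espace$ can be written as
\[
f=\sum_{\nu=0}^\infty\sum_{m\in\Zn}\lambda_\num a_\num\qquad\text{in }\SSn,
\]
with $[K,L,d]$-atoms $a_\num\in\Sn$ and $\norm{\lambda}{\eseq}\lesssim\norm{f}{\Espace}$.
\end{thm}

\begin{proof}
\underline{First step:} We construct the atoms. Take a non-zero smooth $\theta_0\ge0$ supported in $\{|x|\le\frac12\min\{1,d-1\}\}$. For $|\xi|\le2$ we have $\cos(x\cdot\xi)>0$ on this set, so $\hat\theta_0(\xi)\ne0$. Put $\theta:=\Delta^L\theta_0$ and $\theta_\nu:=2^{\nu n}\theta(2^\nu\cdot)$ for $\nu\ge1$. Then $\hat\theta_\nu$ has no zeros on $\supp\varphi_\nu$, for every $\nu\ge0$. Since $S:=\sum_j|\varphi_j|^2$ is smooth and positive,
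\[
\psi_\nu:=\overline{\varphi_\nu}\big/\big(S\,\hat\theta_\nu\big),
\]
extended by zero outside $\supp\varphi_\nu$, is smooth. For $\nu\ge2$ the function $\psi_\nu(2^\nu\cdot)$ does not depend on $\nu$. Hence $|\psi_\nu^\vee|\lesssim\eta_{\nu,N}$ for every $N$, uniformly in $\nu\ge0$.

The functions $\hat\theta_\nu\psi_\nu\varphi_\nu=|\varphi_\nu|^2/S$ form a smooth dyadic resolution of unity. So, in $\SSn$,
\[
f=\sum_{\nu=0}^\infty\theta_\nu*h_\nu,\qquad\text{where}\quad h_\nu:=(2\pi)^{-n}\psi_\nu^\vee*f_\nu,\quad f_\nu:=(\varphi_\nu\hat f)^\vee.
\]
Let $C$ bound the $L_1$-norms of $D^\beta\theta_0$ and $D^\beta\theta$ for $|\beta|\le K$, and define
\[
\lambda_\num:=C\sup_{Q_\num}|h_\nu|,\qquad a_\num:=\lambda_\num^{-1}\,\theta_\nu*(h_\nu\chi_\num),
\]
with $a_\num:=0$ if $\lambda_\num=0$. These functions are smooth $[K,L,d]$-atoms: the support condition comes from that of $\theta_0$, the bounds from the choice of $C$, and the moments from the factor $\Delta^L$. As $h_\nu$ grows at most polynomially, dominated convergence gives $\sum_m\lambda_\num a_\num=\theta_\nu*h_\nu$ in $\SSn$.

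\smallskip
\underline{Second step:} We estimate the coefficients. Let $0<t<\min\{1,p^-,q^-\}$. For fixed $y$, the function $v:=\psi_\nu^\vee(y-\cdot)f_\nu$ belongs to $\Sn$, and $\hat v$ is supported in $\{|\xi|\le2^{\nu+2}\}$. Thus $\|v\|_\infty\lesssim2^{\nu n}\|\hat v\|_\infty\lesssim2^{\nu n}\|v\|_1$. Inserting this into $\|v\|_1\le\|v\|_\infty^{1-t}\int|v|^t$, we get
\begin{equation}\label{eq:nik}
|h_\nu(y)|^t\le\|v\|_1^t\lesssim2^{\nu n(1-t)}\int_\Rn|v|^t\lesssim\int_\Rn\eta_{\nu,n+1+\alpha t}(y-z)|f_\nu(z)|^t\,dz.
\end{equation}
Let $x,y\in Q_\num$. By \eqref{eq:cube} we may replace $y$ by $x$ in the last integral, and by \eqref{eq:w} and \eqref{eq:cube} we have $w_\nu(x_\num)\lesssim w_\nu(z)(1+2^\nu|x-z|)^\alpha$. Taking the supremum over $y$ yields
\[
g_\nu^t\lesssim\eta_{\nu,n+1}*|w_\nu f_\nu|^t\qquad\text{a.e.},
\]
and Corollary \ref{cor:conv} finishes the proof.
\end{proof}

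For the converse we need one standard consequence of Taylor's formula, cf.\ \cite[Appendix B]{FJ90}.

\begin{lem}\label{lem:taylor}
Let $J,k,l\in\N_0$ with $k\le l$, let $N\ge0$ and $A>J+N+n$, and let $x_0,y_0\in\Rn$. Suppose that $U\in C^J(\Rn)$ and a measurable $V$ satisfy
\begin{gather*}
|D^\beta U(y)|\lesssim2^{kJ}(1+2^k|y-x_0|)^{-N}\quad\text{for }|\beta|=J,\\
|V(y)|\lesssim(1+2^l|y-y_0|)^{-A},\qquad\int y^\beta V(y)\,dy=0\quad\text{for }|\beta|<J.
\end{gather*}
Then $\big|\int UV\big|\lesssim2^{-ln}\,2^{-(l-k)J}(1+2^k|x_0-y_0|)^{-N}$, uniformly in $k,l,x_0,y_0$.
\end{lem}

\begin{proof}
Let $P$ be the Taylor polynomial of $U$ at $y_0$ of degree $J-1$, with $P=0$ if $J=0$. For $\xi$ on the segment from $y_0$ to $y$ we have
$1+2^k|x_0-y_0|\le(1+2^k|\xi-x_0|)(1+2^l|y-y_0|)$. Therefore
\[
|U(y)-P(y)|\lesssim2^{-(l-k)J}(1+2^l|y-y_0|)^{J+N}(1+2^k|x_0-y_0|)^{-N}.
\]
Since $\int UV=\int(U-P)V$, it remains to multiply by $|V(y)|$ and integrate.
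\end{proof}

\begin{thm}\label{thm:convergence}
Let $p\in\Plog$ and $u\in\calP$ with $p\le u$, and put $\tau:=\min\{1,p^-\}$. Let $\lambda\in\nseq$, and let $\mu_\num$ be $[K,L,M]$-molecules with
\[
L>-\alpha_1+\frac{n(1-\tau)}{\inf u},\qquad M>L+2n+\alpha.
\]
Then
\begin{equation}\label{eq:abs}
\sum_{\nu,m}\Big|\lambda_\num\int\mu_\num\phi\Big|\lesssim\norm{\lambda}{\nseq}\,\mathfrak p_{\lceil M\rceil}(\phi)\qquad\text{for all }\phi\in\Sn.
\end{equation}
In particular, $\sum_{\nu,m}\lambda_\num\mu_\num$ converges in $\SSn$, in any order and as an iterated sum, always to the same limit. For fixed $\nu$, the sum over $m$ agrees with the pointwise sum.
\end{thm}

\begin{proof}
We may assume that both factors on the right of \eqref{eq:abs} equal $1$. Testing the Morrey quasi-norm of $g_\nu$ on the balls $B_{2^{-\nu-1}}(x_\num)$, on each of which $g_\nu$ is constant, we get $\|g_\nu\|_\infty\lesssim2^{\nu n/\inf u}$ from Lemma \ref{lem:facts}(iii). Lemma \ref{lem:averages}, applied to $g_\nu^\tau$ with the exponents $p/\tau$ and $u/\tau$, then gives, for all $z$,
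\begin{equation}\label{eq:L1}
\int_{B_1(z)}g_\nu\le\|g_\nu\|_\infty^{1-\tau}\int_{B_1(z)}g_\nu^\tau\lesssim2^{\nu n(1-\tau)/\inf u}.
\end{equation}
Choose $N$ with $n+\alpha<N<M-L-n$. Lemma \ref{lem:taylor} with $U=\phi$, $V=\mu_\num$, $k=0$, $l=\nu$ and $J=L$ (or $J=0$ if $\nu=0$) shows that
\[
\Big|\int\mu_\num\phi\Big|\lesssim2^{-\nu(L+n)}(1+|x_\num|)^{-N}.
\]
By \eqref{eq:w}, $w_\nu(x)\gtrsim2^{\nu\alpha_1}(1+|x|)^{-\alpha}$. Using \eqref{eq:L1} and $N-\alpha>n$, we obtain
\begin{align*}
\sum_m\Big|\lambda_\num\int\mu_\num\phi\Big|&\lesssim2^{-\nu(L+\alpha_1)}\int_\Rn g_\nu(x)(1+|x|)^{\alpha-N}\,dx\\
&\lesssim2^{-\nu(L+\alpha_1-n(1-\tau)/\inf u)}.
\end{align*}
Summation over $\nu$ proves \eqref{eq:abs}.

The bounds on $\|g_\nu\|_\infty$ and $w_\nu$ also give $|\lambda_\num|\le c_\nu(1+|x_\num|)^\alpha$. As $M>n+\alpha$, it follows that $\sum_m|\lambda_\num\mu_\num(x)|\le c'_\nu(1+|x|)^\alpha$, and the last assertion holds by dominated convergence.
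\end{proof}

\begin{rem}\label{rem:threshold}
Since $\inf u\ge\tau$, we have
\[
\frac{n(1-\tau)}{\inf u}\le\min\Big\{\frac n{\inf u},\ \sigma_{p^-}\Big\}.
\]
So Theorem \ref{thm:convergence} contains both Theorems 5.6 and 5.14 of \cite{CK19}. The bound on $\|g_\nu\|_\infty$ is taken from the proof of the former, and the gain comes from \eqref{eq:L1}. For constant exponents the left-hand side above equals $\frac pu\sigma_p$. This number is known as the critical smoothness for the spaces to consist of regular distributions \cite{HMS16}.
\end{rem}

We can now prove the converse of Theorem \ref{thm:analysis}. With convergence settled, what is left is the usual almost diagonal estimate, as in \cite{FJ90,CK19}.

\begin{thm}\label{thm:synthesis}
Assume \eqref{eq:H}, and let $K,L\in\N_0$ and $M$ satisfy \eqref{eq:KLM}. If $\lambda\in\eseq$ and the $\mu_\num$ are $[K,L,M]$-molecules, then
\[
f:=\sum_{\nu=0}^\infty\sum_{m\in\Zn}\lambda_\num\mu_\num
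\]
converges in $\SSn$, and $\norm{f}{\Espace}\le c\norm{\lambda}{\eseq}$ with $c$ independent of $\lambda$ and of the molecules.
\end{thm}

\begin{proof}
Theorem \ref{thm:convergence} applies, by Remark \ref{rem:threshold} and because $\sigma_{p^-}\le\sigma_{p^-,q^-}$. So the series converges. Testing it against $\varphi_j^\vee(x-\cdot)$ gives, for every $j$ and every $x$,
\begin{equation}\label{eq:termwise}
(\varphi_j^\vee*f)(x)=\sum_{\nu,m}\lambda_\num(\varphi_j^\vee*\mu_\num)(x).
\end{equation}
By \eqref{eq:KLM} we can choose $0<t<\min\{1,p^-,q^-\}$ and $R$ with
\[
n/t<R<\min\{L+n+\alpha_1,\ M-L-n-\alpha\}.
\]

We apply Lemma \ref{lem:taylor}, with $N=R+\alpha$, to the functions $2^{-jn}\varphi_j^\vee(x-\cdot)$ and $\mu_\num$. If $j<\nu$, the molecule plays the role of $V$, and $J=L$. If $j\ge\nu$, it plays the role of $U$, and $J=K$ (or $J=0$ if $j=0$). The latter choice is possible because $\varphi_j^\vee$ decays rapidly and, for $j\ge1$, all its moments vanish. We obtain
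\[
|(\varphi_j^\vee*\mu_\num)(x)|\lesssim
\begin{cases}
2^{-(\nu-j)(L+n)}(1+2^j|x-x_\num|)^{-R-\alpha},&j<\nu,\\
2^{-(j-\nu)K}(1+2^\nu|x-x_\num|)^{-R-\alpha},&j\ge\nu.
\end{cases}
\]
On the other hand, \eqref{eq:w} gives
\[
\frac{w_j(x)}{w_\nu(x_\num)}\lesssim
\begin{cases}
2^{-(\nu-j)\alpha_1}(1+2^j|x-x_\num|)^{\alpha},&j<\nu,\\
2^{(j-\nu)\alpha_2}(1+2^\nu|x-x_\num|)^{\alpha},&j\ge\nu.
\end{cases}
\]
We multiply these estimates and, for $j<\nu$, use $(1+2^j|y|)^{-R}\le2^{(\nu-j)R}(1+2^\nu|y|)^{-R}$. With $\delta:=\min\{K-\alpha_2,\ L+n+\alpha_1-R\}>0$, the result in both cases is
\[
w_j(x)|(\varphi_j^\vee*\mu_\num)(x)|\lesssim2^{-\delta|j-\nu|}\,w_\nu(x_\num)(1+2^\nu|x-x_\num|)^{-R}.
\]
Now \eqref{eq:termwise}, the subadditivity of $s\mapsto s^t$ and \eqref{eq:cube} yield
\begin{align*}
|w_j(x)(\varphi_j^\vee*f)(x)|^t&\lesssim\sum_{\nu=0}^\infty2^{-\delta t|j-\nu|}\sum_{m\in\Zn}\frac{\big(w_\nu(x_\num)|\lambda_\num|\big)^t}{(1+2^\nu|x-x_\num|)^{Rt}}\\
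&\approx\sum_{\nu=0}^\infty2^{-\delta t|j-\nu|}(\eta_{\nu,Rt}*g_\nu^t)(x).
\end{align*}
Since $Rt>n$, Corollary \ref{cor:conv} completes the proof.
\end{proof}

\begin{rem}\label{rem:compare}
Write $\sigma:=\sigma_{p^-,q^-}$, $c_1:=c_\infty(1/p,1/u,1)$ and $c_2:=c_\infty(1/p,1/u,\min\{1,p^-\})$. Besides \eqref{eq:H} and $K>\alpha_2$, Theorem 5.21 of \cite{CK19} assumes either
\[
L>-\alpha_1+\max\Big\{\frac n{\inf u},\ \sigma+nc_1\Big\},\qquad M>L+2n+2\alpha+\sigma+nc_1,
\]
or else $\sup(1-p/u)<p^-$ together with
\[
L>-\alpha_1+\sigma+nc_2,\qquad M>L+2n+2\alpha+\max\{1,2c_{\log}(1/p)\}\,\sigma+nc_2.
\]
As $\alpha,\sigma,c_1,c_2\ge0$, both alternatives imply \eqref{eq:KLM}. Theorem \ref{thm:synthesis} therefore contains that theorem in full.
\end{rem}

\begin{cor}\label{cor:char}
Assume \eqref{eq:H} and \eqref{eq:KLM}, and let $d>1$. A distribution $f\in\SSn$ belongs to $\Espace$ if and only if it is a sum of $[K,L,d]$-atoms with coefficients $\lambda\in\eseq$. The infimum of $\norm{\lambda}{\eseq}$ over all such representations is an equivalent quasi-norm. The same holds with $[K,L,M]$-molecules in place of atoms. In particular, the space does not depend on the admissible pair.
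\end{cor}

\begin{proof}
A $[K,L,d]$-atom multiplied by $(1+d\sqrt n/2)^{-M}$ is a $[K,L,M]$-molecule, so Theorems \ref{thm:analysis} and \ref{thm:synthesis} give both descriptions. Neither description refers to the admissible pair.
\end{proof}

\end{document}
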